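\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{co}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ptn}{\mathbin{\widehat{\otimes}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wU}{\widehat U}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
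\let\al=\alpha
\let\la=\lambda
\let\om=\omega
\let\eps=\varepsilon

\title[Infinite-dimensional Lie algebras and homological epimorphisms]
{Arens-Michael envelopes of infinite-dimensional nilpotent Lie
algebras, powers of words, and homological epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aristov proved that the Arens-Michael envelope of the enveloping
algebra of a finite-dimensional nilpotent, or even solvable, complex
Lie algebra is a homological epimorphism. We show that this is true
for every nilpotent complete locally convex Lie algebra and for every
locally nilpotent Lie algebra of countable dimension. In the residually
nilpotent case of the latter we also describe the envelope explicitly.

More generally, suppose that a locally finite Lie algebra of countable
dimension has a nilpotent ideal with locally nilpotent quotient. Then
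the envelope is a homological epimorphism if and only if each adjoint
operator has a bounded set of eigenvalues. Thus the theorem on solvable
algebras receives a new proof in finite dimension and fails in
countable dimension.
\end{abstract}

\maketitle

\section{Introduction}

Taylor \cite{T2} proposed to base noncommutative functional calculus
on completions that preserve the homological properties of an algebra,
and he singled out the Arens-Michael envelope as the first completion
to be tested. For enveloping algebras of finite-dimensional nilpotent
Lie algebras, Aristov \cite{Ar20} computed the envelope and proved that
it is a homological epimorphism.

In this paper we extend both results to infinite dimension. We also
examine what becomes there of Aristov's later theorem \cite{Ar24} on
solvable Lie algebras.

\subsection*{Arens-Michael envelopes}
The ground field is $\CC$. A \emph{$\ptn$-algebra} (unital and
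associative) or a \emph{$\ptn$-Lie algebra} is a complete Hausdorff
locally convex algebra whose product is jointly continuous. The
\emph{Arens-Michael envelope} of a $\ptn$-algebra is its Hausdorff
completion for all continuous submultiplicative seminorms. The word
`countable' allows finite sets, and a Lie algebra of countable
dimension always carries its strongest locally convex topology.

Let $\fg$ be a $\ptn$-Lie algebra and $U_0=U_0(\fg)$ its algebraic
enveloping algebra. For a continuous seminorm $p$ on $\fg$ and a
sequence $\bc=(c_m)_{m\ge0}$ of positive numbers, let
$\|\cdot\|_{p,\bc}$ be the greatest seminorm on $U_0$ such that
\begin{equation}\label{semi}
\|x_1\cdots x_m\|_{p,\bc}\le c_m\,p(x_1)\cdots p(x_m)
\qquad(m\ge0,\ x_i\in\fg).
\end{equation}
We write $\|\cdot\|_p$ when all $c_m$ equal $1$. Denote by $U(\fg)$ the
Hausdorff completion of $U_0$ for all the seminorms
$\|\cdot\|_{p,\bc}$, and by $\iota\colon U(\fg)\to\wU(\fg)$ its
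Arens-Michael envelope. If $\fg$ is a Banach Lie algebra, then $U(\fg)$
is universal for continuous homomorphisms from $\fg$ to
$\ptn$-algebras. In countable dimension, $U(\fg)$ is just $U_0$ with the
strongest locally convex topology (Lemma~\ref{absorb}).

The lower central series of a Lie algebra $\fa$ is denoted by
$\fa=\fa^1\supset\fa^2\supset\cdots$ and its intersection by
$\fa^\infty$. We call $\fa$ \emph{locally finite} (\emph{locally
nilpotent}, \emph{locally solvable}) if its finitely generated
subalgebras are finite-dimensional (nilpotent, solvable).

Suppose that $\fg$ is locally nilpotent of countable dimension and
$\fg^\infty=0$. Write $\fg$ as the union of finite-dimensional
subalgebras $\fg_1\subset\fg_2\subset\cdots$. For a basis $(e_i)$ put
$w_i=\max\{j:e_i\in\fg^j\}$. The basis is \emph{adapted} if every
$\fg_n$ is spanned by an initial segment of it and every $\fg^j$ is
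spanned by the $e_i$ with $w_i\ge j$. Such a basis is obtained by
lifting, step by step, homogeneous bases of the graded spaces associated
with the filtrations $(\fg_n\cap\fg^j)_j$. Put
$e^\al=e_1^{\al_1}e_2^{\al_2}\cdots$ for a finitely supported
multi-index $\al$.

\begin{thm}\label{descr}
Let $\fg$ be a locally nilpotent Lie algebra of countable dimension
with $\fg^\infty=0$, and let $(e_i)$ be an adapted basis. Then, as a
locally convex space,
$$
\wU(\fg)=\Bigl\{u=\sum_\al a_\al e^\al:\
|u|_r:=\sum_\al|a_\al|\prod_i\frac{r_i^{\al_i}}{(\al_i!)^{w_i-1}}<\infty
\ \text{ for all }r\Bigr\},
$$
where $r=(r_i)$ runs over all sequences of positive numbers.
\end{thm}

In finite dimension, Stirling's formula turns this into
\cite[Th.~1.1]{Ar20}.

\subsection*{Homological epimorphisms}
We say that a complex of locally convex spaces \emph{splits} if it has
a continuous linear contracting homotopy. Let $A\to B$ be a homomorphism
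of $\ptn$-algebras with dense range, and let
$0\leftarrow A\leftarrow L_\bullet$ be a split resolution by projective
$A$-$\ptn$-bimodules. The homomorphism is a \emph{homological
epimorphism} if the complex
$$
0\leftarrow B\leftarrow B\ptn_A L_\bullet\ptn_A B
$$
splits. The choice of resolution is immaterial; see \cite{T2,Pi06a}.

For finite-dimensional $\fg$, it is known exactly when $\iota$ has this
property. Taylor \cite{T2} showed that it does for abelian $\fg$ and
does not for semisimple $\fg$. Dosiev \cite{Do03} treated two-step
nilpotent algebras, and Pirkovskii \cite{Pi06a} treated positively
graded ones. Pirkovskii \cite{Pi06b} also proved that solvability is
necessary. Aristov proved that nilpotency \cite{Ar20}, and then
solvability \cite{Ar24}, is sufficient; see \cite{Ar25} for analytic
functionals on connected complex Lie groups.

Apart from Taylor's result on free algebras, the theorems of this kind
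known to us assume finite dimension. The proofs in \cite{Ar20,Ar24}
depend on it through duality of nuclear spaces and through induction on
the dimension. For nilpotent locally convex Lie algebras, faithful
representations were constructed in \cite{BB} and other completions of
$U_0$ were studied in \cite{ESW}.

A $\ptn$-Lie algebra is \emph{m-convex} if its topology is given by
seminorms that satisfy $p([x,y])\le p(x)p(y)$. Our main results are the
following two theorems.

\begin{thm}\label{topol}
Let $\fg$ be a $\ptn$-Lie algebra. Then $\iota\colon U(\fg)\to\wU(\fg)$
is a homological epimorphism in each of the following cases.

\emph{(A)} $\fg$ is nilpotent, or is a projective limit of nilpotent
$\ptn$-Lie algebras.

\emph{(B)} $\fg$ is m-convex and is a topological direct sum
$\fn\oplus\fv$, where $\fn$ is a nilpotent ideal containing $[\fg,\fg]$
and the subspace $\fv$ generates a nilpotent subalgebra.
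\end{thm}

\begin{thm}\label{count}
Let $\fg$ be a locally finite Lie algebra of countable dimension.

\emph{(A)} If $\iota$ is a homological epimorphism, then $\fg$ is
locally solvable.

\emph{(B)} Suppose that $\fg$ has a nilpotent ideal with locally
nilpotent quotient. Then $\iota$ is a homological epimorphism if and
only if, for each $x\in\fg$, the set of eigenvalues of $\ad x$ is
bounded.

In particular, $\iota$ is a homological epimorphism whenever $\fg$ is
locally nilpotent.
\end{thm}

The commutator ideal of a finite-dimensional solvable Lie algebra is
nilpotent. So Theorem~\ref{count} contains the whole finite-dimensional
criterion, and its proof does not use that criterion. The theorem also
shows that solvability no longer suffices in countable dimension. In
fact, it suffices to belong to a given variety of Lie algebras only when
the variety is nilpotent (Corollary~\ref{variety}). We do not obtain a
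criterion for all locally solvable algebras, and solvable Banach Lie
algebras without a decomposition as in Theorem~\ref{topol}(B) are not
treated.

We follow Pirkovskii \cite{Pi06a} in reducing the problem to a
Poincar\'e lemma. He contracts $\fg$ by endomorphisms, which need not be
possible for a nilpotent algebra. We contract the formal group by the
power maps $g\mapsto g^t$. The new ingredient is Theorem~\ref{powers},
which controls these maps with no reference to dimension.

Section~\ref{PR} contains the reduction and the Poincar\'e lemma. In
Section~\ref{GP} we state Theorem~\ref{powers} and derive the required
estimates from it. The main results and the application to varieties
are proved in Section~\ref{PM}, and Theorem~\ref{powers} is proved in
the Appendix.

\section{Preliminary results}\label{PR}

\subsection*{Seminorms on the enveloping algebra}
Multiplication is jointly continuous for the seminorms \eqref{semi},
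because $c_{m+l}\le c'_mc'_l$ for $c'_m=\max(1,c_0,\dots,c_{2m})$. Each
$\|\cdot\|_p$ is submultiplicative. Conversely, a continuous
submultiplicative seminorm is dominated by a multiple of $\|\cdot\|_p$,
where $p$ is its restriction to $\fg$. Hence $\wU(\fg)$ is the Hausdorff
completion of $U_0$ for the seminorms $\|\cdot\|_p$.

For a word $x_1\cdots x_m$ and $J\subset\{1,\dots,m\}$, let $x_J$ be the
corresponding subword. The coproduct of the word is
$\sum_Jx_J\otimes x_{J^c}$, and the antipode $S$ reverses it up to sign.
So these maps and the counit $\eps$ are continuous in both topologies,
and $U(\fg)$ and $\wU(\fg)$ are Hopf $\ptn$-algebras.

\begin{lm}\label{absorb}
Let $\fg$ have a countable basis $(e_i)$, and let $P$ be a seminorm on
$U_0$.

\emph{(A)} $P$ is continuous in the topology of $U(\fg)$.

\emph{(B)} Suppose that there are positive numbers $r_i$ and $K_n$ with
$$
P(e_{i_1}\cdots e_{i_m})\le K_nm^{K_n}\,r_{i_1}\cdots r_{i_m}
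\qquad(m\ge1,\ i_1,\dots,i_m\le n).
$$
Then $P$ is continuous in the topology of $\wU(\fg)$.
\end{lm}

\begin{proof}
(A) Let $B_n\ge1$ bound $P$ on the words of length at most $n$ in
$e_1,\dots,e_n$. Then
$P(e_{i_1}\cdots e_{i_m})\le B_mB_{i_1}\cdots B_{i_m}$, which is an
estimate of the form \eqref{semi} for a weighted $\ell^1$-norm $p$.

(B) Choose $B_n\ge1$ with $K_nm^{K_n}\le B_n2^m$ for all $m$, and put
$q(\sum a_ie_i)=2\sum B_ir_i|a_i|$. The letter with the largest index
absorbs the factor $B_n$. Hence $P\le\max(1,P(1))\|\cdot\|_q$.
\end{proof}

\subsection*{Reduction to the standard complex}
Let $B$ be $U(\fg)$ or $\wU(\fg)$. Give $\Lambda^k\fg$ the projective
topology and put $C_k(B)=B\ptn\Lambda^k\fg$. With the differential
\begin{multline}\label{diff}
d(u\otimes y_1\wedge\dots\wedge y_k)=
\sum_i(-1)^{i+1}uy_i\otimes y_1\wedge\dots\widehat{y_i}\dots\wedge y_k\\
+\sum_{i<j}(-1)^{i+j}u\otimes[y_i,y_j]\wedge
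y_1\wedge\dots\widehat{y_i}\dots\widehat{y_j}\dots\wedge y_k
\end{multline}
and the augmentation $\eps\colon B\to\CC$, these spaces form a complex
$C_\bullet(B)$. The next statement is a version of the `inverse process'
of \cite{Pi06a}.

\begin{pr}\label{reduct}
Suppose that $C_\bullet(U(\fg))$ splits, as it always does in countable
dimension. Then $\iota$ is a homological epimorphism if and only if
$C_\bullet(\wU(\fg))$ splits.
\end{pr}

\begin{proof}
In countable dimension, $C_\bullet(U(\fg))$ is the classical exact
complex and all its terms carry the strongest locally convex topology.
So it splits.

Let $L_\bullet(B)=B\ptn\Lambda^\bullet\fg\ptn B$ be the Koszul complex of
bimodules, augmented by multiplication. Its differential is obtained
from \eqref{diff} on replacing $uy_i\otimes\eta$ in the first sum by
$uy_i\otimes\eta\otimes u'-u\otimes\eta\otimes y_iu'$. In Sweedler's
notation, the map
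$$
u\otimes\eta\otimes u'\mapsto\sum u_{(1)}\otimes\eta\otimes u_{(2)}u'
$$
has the continuous inverse
$u\otimes\eta\otimes u'\mapsto\sum u_{(1)}\otimes\eta\otimes S(u_{(2)})u'$.
Since the elements of $\fg$ are primitive, it identifies $L_\bullet(B)$
with $C_\bullet(B)\ptn B$. The latter complex has $C_\bullet(B)$ as a
direct summand. Thus $L_\bullet(B)$ splits if and only if $C_\bullet(B)$
does.

It follows that $L_\bullet(U(\fg))$ is a split free resolution of
$U(\fg)$. Tensoring it with $\wU(\fg)$ on both sides gives
$L_\bullet(\wU(\fg))$.
\end{proof}

\subsection*{Words as group elements}
Put $R=\CC[z_1,\dots,z_m]/(z_1^2,\dots,z_m^2)$ and let $\fm$ be its
maximal ideal. The Lie algebra $\fg\otimes\fm$ is nilpotent, so
$G=\exp(\fg\otimes\fm)$ is a group of group-like elements in
$U_0\otimes R$. A word $x_1\cdots x_m$ is the coefficient of
$z_1\cdots z_m$ in
\begin{equation}\label{word}
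g=\exp(z_1x_1)\cdots\exp(z_mx_m)=\sum_Jx_Jz^J\in G.
\end{equation}
Linear maps are extended $R$-linearly, and seminorms by
$P(\sum u_Jz^J)=\sum P(u_J)$. Submultiplicativity survives this
extension. For any linear map $T$ on $U_0$ we have
$P(T(x_1\cdots x_m))\le P(T(g))$.

Let $\fa$ be nilpotent of class at most $N$, and let $p$ be a
submultiplicative seminorm on it. Then, for $X_j\in\fa\otimes\fm$,
\begin{equation}\label{bch}
p\bigl(\log(e^{X_1}\cdots e^{X_l})\bigr)\le
K\Bigl(1+\sum_jp(X_j)\Bigr)^N,
\end{equation}
where $K$ depends only on $N$. Indeed, the coefficient of
$X_{j_1}\cdots X_{j_k}$ in the associative series for the logarithm
depends only on the relative order of the indices. So it is bounded in
terms of $k$. Dynkin's formula replaces the monomial by $1/k$ times an
iterated bracket.

\subsection*{A Poincar\'e lemma}
Let $\fg=\fn\oplus\fv$, where $\fn$ is an ideal and $\fv$ a subspace.
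By the PBW theorem, symmetrization followed by multiplication is a
bijection $\Sym(\fn)\otimes\Sym(\fv)\to U_0$. It transfers the grading
by total degree to $U_0$. Let $\Phi_t$ act as $t^k$ in degree $k$, and
let $\rho\colon U_0\to\fg$ be the projection onto degree $1$.

Each $g\in G$ can be written as $g=\nu e^v$, where $v$ is the
$\fv$-component of $\log g$ and $\nu\in\exp(\fn\otimes\fm)$. With the
notation $\nu^t=\exp(t\log\nu)$ we have
\begin{equation}\label{Phi}
\Phi_t(g)=\nu^te^{tv},\qquad\rho(g)=\log\nu+v.
\end{equation}

\begin{pr}\label{poincare}
Let $B$ be $U(\fg)$ or $\wU(\fg)$. Suppose that, for the topology
induced on $U_0$ by $B$, the map $\rho$ is continuous and the family
$(\Phi_t)_{|t|\le2}$ is equicontinuous. Then $C_\bullet(B)$ splits.
\end{pr}

\begin{proof}
Write $\dot\Phi_t$ for the derivative in $t$, and put
$$
\xi_t(u)=\rho\Bigl(\sum S(\Phi_tu_{(1)})\,\dot\Phi_t(u_{(2)})\Bigr),\qquad
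D_t(u,y)=\rho\Bigl(\sum S(\Phi_tu_{(1)})\,\Phi_t(u_{(2)}y)\Bigr).
$$
Define $s(u\otimes y_1\wedge\dots\wedge y_k)$ to be
$$
\int_0^1\sum\Phi_t(u_{(0)})\otimes\xi_t(u_{(1)})\wedge
D_t(u_{(2)},y_1)\wedge\dots\wedge D_t(u_{(k+1)},y_k)\,dt.
$$
The integrand is polynomial in $t$, and it is alternating in the $y_j$
by cocommutativity. By Cauchy's formula, $(\dot\Phi_t)_{0\le t\le1}$ is
equicontinuous. So $s$ is continuous and extends to $C_\bullet(B)$. It
remains to check that $s$ is a contracting homotopy on
$U_0\otimes\Lambda^\bullet\fg$.

For a polynomial map $\gamma\colon[0,1]^k\to G$, put
$\theta_j=\gamma^{-1}\partial_j\gamma$, which takes values in
$\fg\otimes\fm$, and
$$
[\gamma]=\int_{[0,1]^k}\gamma\otimes\theta_1\wedge\dots\wedge\theta_k
\ \in\ U_0\otimes\Lambda^k\fg\otimes R.
$$
The identities $\partial_j\gamma=\gamma\theta_j$ and
$\partial_i\theta_j-\partial_j\theta_i=-[\theta_i,\theta_j]$ show that
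$d$ sends the integrand to
$\sum_j(-1)^{j+1}\partial_j(\gamma\otimes
\theta_1\wedge\dots\widehat{\theta_j}\dots\wedge\theta_k)$. Hence
\begin{equation}\label{stokes}
d[\gamma]=\sum_j(-1)^{j+1}
\bigl([\gamma|_{\tau_j=1}]-[\gamma|_{\tau_j=0}]\bigr).
\end{equation}

By \eqref{Phi}, the map $\Gamma(t,\tau)=\Phi_t(\gamma(\tau))$ also takes
values in $G$. Since $\gamma$ is group-like and $\rho$ is the identity
on $\fg$, we get $\Gamma^{-1}\partial_t\Gamma=\xi_t(\gamma)$ and
$\Gamma^{-1}\partial_j\Gamma=D_t(\gamma,\theta_j)$. Thus
$s[\gamma]=[\Gamma]$. Now \eqref{stokes} for $\Gamma$ gives
$$
(ds+sd)[\gamma]=[\gamma]\quad(k\ge1),\qquad
ds[\gamma]=[\gamma]-1\quad(k=0).
$$
Finally, use $m+k$ variables in $R$ and take
$\gamma=g\prod_j\exp(\tau_jz_{m+j}y_j)$ with $g$ as in \eqref{word}. The
top coefficient of $[\gamma]$ is
$x_1\cdots x_m\otimes y_1\wedge\dots\wedge y_k$, and such elements span
$U_0\otimes\Lambda^k\fg$.
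\end{proof}

\section{Growth of powers of words}\label{GP}

For a nilpotent Lie algebra $\fa$, let $\exp\fa$ be the group given by
the Baker-Campbell-Hausdorff (BCH) formula, and put
$g^t=\exp(t\log g)$.

\begin{thm}\label{powers}
\emph{(A)} For each $N\in\N$ and $T>0$ there is $M$ with the following
property. Let $\fa$ be nilpotent of class at most $N$, and let
$g(\la)=\exp(\sum_{j=1}^N\la^jX_j)$ with $X_j\in\fa^j$. If $|t|\le T$,
then $g(1)^t$ is a product of at most $M$ factors $g(\la)^{\pm1}$ with
$|\la|\le M$.

\emph{(B)} For each sequence $(N_k)$ in $\N$ there is a sequence $(C_k)$
of positive numbers with the following property. Let
$\fa_1\subset\dots\subset\fa_n$ be Lie algebras, with $\fa_k$ nilpotent
of class at most $N_k$. Let $y_i\in\fa_{k(i)}$ for $i=1,\dots,m$, and put
$$
g(\la)=\exp(\la_{k(1)}y_1)\cdots\exp(\la_{k(m)}y_m)\qquad(\la\in\CC^n).
$$
If $|t|\le2$, then $g(1,\dots,1)^t$ is a finite product
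$\prod_jg(\la^{(j)})^{\pm1}$ with $\sum_j|\la_k^{(j)}|\le C_k$ for
all~$k$.
\end{thm}

The proof is in the Appendix. By the BCH formula, Part~(A) applies to
every curve $g(\la)=\prod_i\exp(\la y_i)$. The constants depend neither
on $m$ nor on the dimension, and those in Part~(B) do not depend on $n$.

\subsection*{Locally convex Lie algebras}

\begin{pr}\label{esttop}
Let $\fg$ be as in Theorem~\ref{topol}, and in case \emph{(A)} put
$\fn=\fg$ and $\fv=0$. Then the hypotheses of
Proposition~\ref{poincare} hold for both $U(\fg)$ and $\wU(\fg)$.
\end{pr}

\begin{proof}
Fix a word and the element $g$ of \eqref{word}. Say that an element of
$G$ \emph{costs at most} $\kappa$ if it is a product of factors
$\exp(\sum_i\mu_iz_ix_i)$ in which, for each $i$, the numbers $|\mu_i|$
add up to at most $\kappa$. The top coefficient of such an element is a
combination $\sum_\sigma a_\sigma x_{\sigma(1)}\cdots x_{\sigma(m)}$ over
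permutations, with $\sum|a_\sigma|\le\kappa^m$. To see this, replace each
$x_i$ by $1$ and each $\mu_i$ by $|\mu_i|$. So if $\Phi_t(g)$ costs at
most $\kappa$, then
\begin{equation}\label{cost}
\|\Phi_t(x_1\cdots x_m)\|_{p,\bc}\le c_m\kappa^mp(x_1)\cdots p(x_m).
\end{equation}
If $\kappa$ is independent of the word and of $t$ for $|t|\le2$, this
gives equicontinuity in both topologies.

(A) Let $\fg$ be nilpotent of class $N$. By Theorem~\ref{powers}(A),
$\Phi_t(g)=g^t$ costs at most $M^2$. The element $\rho(x_1\cdots x_m)$
is the top coefficient of $\log g$. It is a multilinear Lie polynomial
in the $x_i$, and it vanishes for $m>N$. So the continuity of the
bracket gives $p(\rho(u))\le\|u\|_q$ for a suitable $q$.

For a projective limit, it suffices to consider seminorms $p$ that
vanish on an ideal with nilpotent quotient. Then $\|\cdot\|_{p,\bc}$
vanishes on the ideal of $U_0$ generated by that ideal. Since $\Phi_t$
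and $\rho$ commute with the quotient map, the same estimates apply.

(B) Let $\fh$ be the subalgebra generated by $\fv$, and let $N$ bound the
classes of $\fn$ and $\fh$. As the direct sum is topological, it suffices
to consider words with each letter in $\fn$ or in $\fv$.

Let $g(\la)$ be obtained from \eqref{word} by multiplying the letters
from $\fn$ by $\la$. Put $h=g(0)$. Since $[\fg,\fg]\subset\fn$, the
element $v$ in \eqref{Phi} is the sum of the $z_ix_i$ with $x_i\in\fv$.
Hence $b=he^{-v}$ lies in $\exp((\fh\cap\fn)\otimes\fm)$. Put
$$
\nu(\la)=g(\la)h^{-1}b^\la
=\Bigl(\prod_{x_i\in\fn}\exp(\la Y_i)\Bigr)\exp(\la\log b),
\qquad Y_i=\Ad(h_i)(z_ix_i),
$$
where $h_i$ is the product of the factors of $h$ that precede position
$i$. This is a curve in $\exp(\fn\otimes\fm)$, and $\nu(1)=\nu$.

By Theorem~\ref{powers}(A), $\nu^t$ is a product of at most $M$ factors
$\nu(\la)^{\pm1}$ with $|\la|\le M$. Apply the same theorem, with $T=M$,
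to the product $b=he^{-v}$ of exponentials in $\fh\otimes\fm$. It shows
that the cost of each $b^\la$ is bounded in terms of $N$. So is the cost
of $\Phi_t(g)=\nu^te^{tv}$, and we obtain \eqref{cost}.

Let $p$ be submultiplicative, $m\ge1$ and $p(x_i)\le1$. Then
$p(Y_i)\le e^m$. Applying \eqref{bch} first to $b$ and then to $\nu(1)$,
we get $p(\rho(g))\le K^m$, where $K$ depends only on $N$. By
homogeneity, $p(\rho(x_1\cdots x_m))\le K^m\prod p(x_i)$ for all the
words under consideration.
\end{proof}

\subsection*{Lie algebras of countable dimension}
Let $\fg$ be as in Theorem~\ref{count}(B). Write it as the union of
finite-dimensional subalgebras $\fg_1\subset\fg_2\subset\cdots$, which
are solvable, and put
$$
\fe=\bigcup_n\fg_n^\infty.
$$
This ideal lies in the given nilpotent ideal, so it is nilpotent, say of
class at most $N$. The quotient $\fg/\fe$ is locally nilpotent.

Choose inductively a complement $\fv$ of $\fe$ such that
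$\fg_n=(\fg_n\cap\fe)\oplus(\fg_n\cap\fv)$ for all $n$. We use $\Phi_t$
and $\rho$ for the decomposition $\fg=\fe\oplus\fv$. Choose also a basis
$(e_i)$ such that each $\fg_n$ is spanned by an initial segment. The
\emph{level} of $e_i$ is the least $n$ with $e_i\in\fg_n$.

The first lemma reflects the known role of the exponential radical;
cf.~\cite{Ar19}.

\begin{lm}\label{nil}
Let $\fb$ be a finite-dimensional solvable Lie algebra, and let $\theta$
be a homomorphism from $U_0(\fb)$ to a Banach algebra. Then all
sufficiently long products of elements of $\theta(\fb^\infty)$ vanish.
\end{lm}

\begin{proof}
Take a Cartan subalgebra of $\fb$. The ideal generated by the root
spaces with nonzero roots has nilpotent quotient, so it contains
$\fb^\infty$. Let $y$ belong to the root space of $\chi$, and let
$\chi(h)\ne0$. Then $\theta(y)^j$ lies in the generalized eigenspace of
the bounded operator $\ad\theta(h)$ for $j\chi(h)$. Hence it vanishes
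for large $j$.

Every prime ideal of $U_0(\fb)$ is completely prime
\cite[Th.~3.7.2]{Di}. Therefore $\theta(y)$ lies in the prime radical of
$\theta(U_0(\fb))$. This ring is Noetherian, so its prime radical is
nilpotent.
\end{proof}

Fix $n$, a norm $|\cdot|$ on $\fg_n$ and a Cartan subalgebra $\fh$ of
$\fg_n$. Put $\fk=\fg_n\cap\fe$. Then $\fg_n=\fk+\fh$, and we fix linear
maps $X\mapsto X'\in\fk$ and $X\mapsto X''\in\fh$ with $X=X'+X''$.

Let $E$ be the quotient of $U_0(\fk)$ by an $\ad\fg_n$-invariant ideal
that contains a power of the augmentation ideal $I$. It is a
finite-dimensional algebra, on which we fix a norm. The weights $\chi$
of the adjoint action of $\fg_n$ on $E$ vanish on $[\fg_n,\fg_n]+\fk$.
For $X\in\fg_n\otimes\fm$, let $\om(X)$ be the largest of the
$\ell^1$-norms of the elements $\chi(X)\in\fm$.

\begin{lm}\label{triang}
There is $K$, independent of $m$, with the following property. Let
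$X_j\in\fg_n\otimes\fm$, and suppose that $f=e^{X_1}\cdots e^{X_l}$
belongs to $\exp(\fk\otimes\fm)$. Then the norm of $f$ in $E\otimes R$
is at most
$$
K\Bigl(1+\sum_j|X_j|\Bigr)^K\exp\sum_j\om(X_j).
$$
\end{lm}

\begin{proof}
The solvable algebra $\fk\rtimes\fh$ acts on $E$ by
$(y,x)\cdot u=yu+[x,u]$. By Lie's theorem this action is triangular in
some basis. The diagonal entries are the numbers $\chi(x)$, because
multiplication by $y$ is nilpotent.

Let $T_j$ be the operator on $E\otimes R$ given by $(X_j',X_j'')$. In the
$\ell^1$-norm of that basis its diagonal part has norm at most
$\om(X_j)$, and its strictly triangular part has norm $O(|X_j|)$. Expand
$e^{T_1}\cdots e^{T_l}$ by Dyson's formula in powers of the strictly
triangular parts. The terms of order at least $\dim E$ vanish, so this
product satisfies an estimate of the stated form.

In $U_0\otimes R$ we have $e^{T_j}u=e^{X_j}ue^{-X_j''}$. Hence
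$e^{T_1}\cdots e^{T_l}(1)=fh^{-1}$, where $h=e^{X_1''}\cdots e^{X_l''}$.
Modulo $\fk$ we have $h\equiv f\equiv1$, so $\log h\in\fk\otimes\fm$. By
\eqref{bch} for $\fh$, the norm of $\log h$ is bounded by a polynomial
in $\sum|X_j|$. The same is true for the norm of $h$ in $E\otimes R$,
where the exponential series terminates after a fixed number of terms.
It remains to multiply $fh^{-1}$ by $h$.
\end{proof}

\begin{pr}\label{estcount}
Suppose in addition that, for each $x\in\fg$, the eigenvalues of $\ad x$
are bounded in modulus by a number $\beta(x)$. Then the hypotheses of
Proposition~\ref{poincare} hold for $\wU(\fg)$.
\end{pr}

\begin{proof}
Fix a seminorm $p$ on $\fg$. Consider a word $x_1\cdots x_m$, $m\ge1$, in
basis elements of $\fg_n$, and let $k(i)$ be the level of $x_i$. We write
$\mathrm{poly}$ for any quantity bounded by $Km^K$, where $K$ may depend
on $n$ and $p$ but not on the word or on $t$.

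Let $g=\nu e^v$ be the element \eqref{word}. Then
$\nu\in\exp(\fk\otimes\fm)$. Applying \eqref{bch} to $\fg_n/\fk$, we get
$|v|\le\mathrm{poly}$. For any $E$ as above put
$\Omega=\sum_i\om(z_ix_i)$. Since $\chi(v)=\sum z_i\chi(x_i)$, we have
$\om(v)\le\Omega$. Thus, with $X_j=z_jx_j$ for $j\le m$ and
$X_{m+1}=-v$,
\begin{equation}\label{nu}
\nu=e^{X_1}\cdots e^{X_{m+1}},\qquad
\sum|X_j|\le\mathrm{poly},\qquad\sum\om(X_j)\le2\Omega.
\end{equation}

(1) We first estimate $\rho$. Take $E=U_0(\fk)/I^{N+1}$. By the PBW
theorem, $\fk\cap I^{N+1}=\fk^{N+1}=0$, so $\fk$ embeds in $E$. Each
weight on $E$ is a sum of at most $N$ weights on $\fk$. Therefore
$\Omega\le N\sum\beta(x_i)$.

In $E\otimes R$, the element $\log\nu$ is a fixed polynomial of degree
$N$ in $\nu$. So Lemma~\ref{triang} and \eqref{nu} give
$|\log\nu|\le\mathrm{poly}\cdot e^{2N\Omega}$. By \eqref{Phi},
$$
p(\rho(x_1\cdots x_m))\le\mathrm{poly}\cdot\prod_ie^{2N^2\beta(x_i)}.
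$$
Lemma~\ref{absorb}(B) shows that $\rho$ is continuous.

(2) We now estimate $\Phi_t$ for $|t|\le2$. Let $E$ be the image of
$U_0(\fk)$ in the Banach algebra obtained by completing $U_0$ for
$\|\cdot\|_p$. We have $\fk\subset\fg_{n'}^\infty$ for some $n'$, so this
choice is allowed by Lemma~\ref{nil}. The weights now satisfy
$|\chi(x)|\le2p(x)$.

Put $b=\prod_j\exp X_j''$. As in the proof of Lemma~\ref{triang},
$\log b\in\fk\otimes\fm$ and $|\log b|\le\mathrm{poly}$. Consider the
curve
$$
\nu(\la)=\Bigl(\prod_j\exp(\la X_j'+X_j'')\Bigr)
\exp\bigl((\la-1)\log b\bigr).
$$
It satisfies $\nu(0)=1$ and $\nu(1)=\nu$. In the BCH expansion of
$\log\nu(\la)$, each factor $\la$ comes with an entry from $\fk$. So the
coefficient of $\la^j$ lies in $\fk^j\otimes\fm$.

Apply Theorem~\ref{powers}(A) to $\fk\otimes R$. It expresses $\nu^t$ as
a product of at most $M$ factors $\nu(\la)^{\pm1}$ with $|\la|\le M$,
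where $M$ depends only on $N$. In each such factor, the values of $\om$
on the exponents add up to at most $2\Omega$.

Next apply Theorem~\ref{powers}(B) to the algebras
$(\fg_k/(\fg_k\cap\fe))\otimes\fm$. The constants $C_k$ depend only on
the chain $(\fg_k)$. We obtain a product $f$ of factors
$\exp(\mu z_ix_i)$ such that $f\equiv g^t\equiv e^{tv}$ modulo $\fk$ and,
for each $i$, the numbers $|\mu|$ add up to at most $C_{k(i)}$. In
particular,
$$
\|f\|_p\le\exp\sum_iC_{k(i)}p(x_i).
$$

The element $\Phi_t(g)f^{-1}=\nu^te^{tv}f^{-1}$ lies in
$\exp(\fk\otimes\fm)$, and we have written it as a product of
exponentials. The norms of the exponents add up to $\mathrm{poly}$. The
values of $\om$ on them add up to at most
$\sum_i(2M+2+C_{k(i)})\,2p(x_i)$. By Lemma~\ref{triang},
$$
\|\Phi_t(x_1\cdots x_m)\|_p\le\|\Phi_t(g)f^{-1}\|_p\,\|f\|_p\le
\mathrm{poly}\cdot\prod_i\exp\bigl((4M+4+3C_{k(i)})\,p(x_i)\bigr).
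$$
The $i$th factor of the last product depends only on the basis element
$x_i$ and on $p$. So Lemma~\ref{absorb}(B) applies to the seminorm
$\sup_{|t|\le2}\|\Phi_t(\cdot)\|_p$.
\end{proof}

\section{Proofs of the main results and an application}\label{PM}

\begin{proof}[Proof of Theorem~\ref{descr}]
We use the following estimate from \cite[\S4]{Ar20}. If $\fa$ is a
finite-dimensional nilpotent Lie algebra, $X\in\fa^w$, and $\theta$ is a
homomorphism from $\fa$ to a Banach algebra, then
$\|\theta(X)^l\|^{1/l}=O(l^{1-w})$.

Each $e_i$ lies in $\fg_n^{w_i}$ for some $n$. So for every $p$ there is
$r$ with $\|e_i^l\|_p\le r_i^l(l!)^{1-w_i}$ for all $i$ and $l$.
Submultiplicativity then gives $\|\cdot\|_p\le|\cdot|_r$ on $U_0$.

Conversely, fix $r$ and consider a word $x_1\cdots x_m$, $m\ge1$, in
basis elements. Let $L_n$ be the number of its letters of level $n$,
that is, in $\fg_n\setminus\fg_{n-1}$. Induction on the powers of $\fm$
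shows that the element \eqref{word} has the form
$$
g=\prod_k\exp(\tau_ke_k)=\sum_\al\frac{\tau^\al}{\al!}\,e^\al
\qquad(\tau_k\in\fm).
$$
Thus $\tau_k=\sum_J\varphi_k(x_J)z^J$, where $\varphi_k$ is the
coefficient of $e_k$ in the PBW expansion.

Reordering a word never lowers the sum of the numbers $w_i$ over its
letters. Hence $\varphi_k(x_J)=0$ when $|J|>w_k$. Suppose that the
highest level in $x_J$ is $n$. Then $\varphi_k(x_J)=0$ unless
$e_k\in\fg_n$. For given $n$, only finitely many pairs of a word and an
index $k$ remain, so $|\varphi_k(x_J)|\le B_n$ for a constant $B_n$.
There are at most $L_nm^{w_k-1}$ such sets $J$ with $|J|\le w_k$.
Therefore
$$
|\tau_k|\le\sum_{n:\,e_k\in\fg_n}B_nL_nm^{w_k-1}.
$$

Since $\sum_ly^l/(l!)^w\le\exp(wy^{1/w})$ for $y\ge0$, we get
$$
\log|g|_r\le\sum_kw_k(r_k|\tau_k|)^{1/w_k}
\le\sum_n\ \sum_{e_k\in\fg_n}w_k\bigl(r_kB_nL_nm^{w_k-1}\bigr)^{1/w_k}.
$$
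For any $\delta>0$, the inequality of arithmetic and geometric means
bounds the last summand by $w_k\delta m+r_kB_n\delta^{1-w_k}L_n$. For
each $n$ choose $\delta$ with $\delta\sum_{e_k\in\fg_n}w_k\le2^{-n}$.
This gives $\log|g|_r\le m+\sum_nK_nL_n$, with $K_n$ independent of the
word.

Hence $|\cdot|_r\le\|\cdot\|_q$, where $q$ is the weighted
$\ell^1$-norm that takes the value $e^{1+K_n}$ on the basis elements of
level $n$. So the two families of seminorms are equivalent on $U_0$, and
the completions coincide.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{topol}]
By Propositions~\ref{esttop} and~\ref{poincare}, both
$C_\bullet(U(\fg))$ and $C_\bullet(\wU(\fg))$ split. Apply
Proposition~\ref{reduct}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
By Proposition~\ref{reduct}, we have to decide whether
$C_\bullet(\wU(\fg))$ splits.

(A) The obstruction comes from semisimple subalgebras, as in
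\cite{T2,Pi06b}. If $\fg$ is not locally solvable, then by Levi's
theorem it contains a copy of $\mathfrak{sl}_2$, with standard basis
$e,f,h$. In each Banach completion of $U_0$, the homomorphism from
$\mathfrak{su}_2$ integrates to $SU(2)$. The Haar integrals of these
representations are compatible. They define $\pi\in\wU(\fg)$ with
$\eps(\pi)=1$ and $\pi e=\pi f=\pi h=0$. So $\pi\otimes e\wedge f\wedge h$
is a cycle.

Suppose that it is a boundary. Applying $\eps\otimes1$, we see that
$e\wedge f\wedge h$ is a boundary in the complex $\Lambda^\bullet\fg$
with trivial coefficients. Then it is a boundary in $\Lambda^\bullet\fb$
for a finite-dimensional subalgebra $\fb$. Let $\kappa$ be the Killing
form of $\fb$. The $3$-cocycle $\kappa([\cdot,\cdot],\cdot)$ takes the
value $\kappa(h,h)>0$ on $e\wedge f\wedge h$, a contradiction.

(B) If the eigenvalues are bounded, apply Propositions~\ref{estcount}
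and~\ref{poincare}. Suppose now that $\ad x$ has unbounded eigenvalues
for some $x$. We keep the notation $\fe$ and $(e_i)$ from
Section~\ref{GP}.

(1) We construct a sequence of cocycles. Put $V=\fe/[\fe,\fe]$. The
operator $\ad x$ is locally nilpotent on $\fg/\fe$, and
$\fe^j/\fe^{j+1}$ is a quotient of $V^{\otimes j}$. So $\ad x$ has nonzero
eigenvalues $\la_k$ on $V$ with $|\la_k|\to\infty$. Choose $y_k\in\fe$ in
the generalized eigenspace for $\la_k$, with nonzero image in $V$.

The algebra $\fg/[\fe,\fe]$ is the semidirect sum of the generalized null
space of $\ad x$ and the remaining generalized eigenspaces $V^\la$. The
latter are ideals contained in $V$. Hence the projection
$\fg\to V^{\la_k}$ is a $1$-cocycle. Let $W_k$ be the quotient of
$V^{\la_k}$ by a submodule that is maximal among those not containing the
image of $y_k$. Let $\zeta_k\colon\fg\to W_k$ be the resulting cocycle,
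and choose a functional $\varphi_k$ on $W_k$ with
$\varphi_k(\zeta_k(y_k))=1$. The cocycle identity allows us to define a
functional $f_k$ on $U_0$ by
$$
f_k(1)=0,\qquad f_k(uy)=\varphi_k(u\cdot\zeta_k(y))
\qquad(u\in U_0,\ y\in\fg).
$$

Since $\fg/\fe$ is locally nilpotent, the generalized eigenspaces of any
$y\in\fg$ in $W_k$ are submodules. Every nonzero submodule contains
$\zeta_k(y_k)$. So $y$ has a single eigenvalue $\chi_k(y)$ on $W_k$, and
$\chi_k$ is a character by Lie's theorem. For $t\in\CC$, let $N_{k,t}$ be
the representation of $U_0$ in which $y\in\fg$ acts on $W_k$ as
$y+(t-1)\chi_k(y)$. Put
$$
F_{k,t}(u,y)=\varphi_k\bigl(N_{k,t}(u)\zeta_k(y)\bigr).
$$

(2) We show that each $f_k$ extends continuously to $\wU(\fg)$, and that
there is a norm $q$ on $\fg$ such that
\begin{equation}\label{unique}
u\in\wU(\fg),\ \|u\|_{2q}=0\quad\Longrightarrow\quad
f_k(uy)=0\ \text{ for all $k$ and all }y\in\fg.
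\end{equation}
By Engel's theorem, only finitely many of the numbers
$F_{k,0}(e_{i_1}\cdots e_{i_m},e_i)$ with $k,i,i_1,\dots,i_m\le n$ are
nonzero. Let $B_n\ge1$ bound their moduli and also the numbers
$|\chi_k(e_i)|$ with $k,i\le n$. Put $q(\sum a_ie_i)=\sum B_i|a_i|$. Then
$$
|F_{k,0}(x_1\cdots x_m,y)|\le B_k\,q(x_1)\cdots q(x_m)\,q(y),
\qquad|\chi_k|\le B_kq.
$$
Expanding the product of the operators $N_{k,0}(x_i)+t\chi_k(x_i)$, we
obtain
$$
|F_{k,t}(u,y)|\le B_k\,\|u\|_{(1+|t|B_k)q}\ q(y).
$$
So $F_{k,t}$ extends to $\wU(\fg)\times\fg$ and is entire in $t$. Since
$f_k(uy)=F_{k,1}(u,y)$, the functional $f_k$ is continuous as well. If
$\|u\|_{2q}=0$, then $F_{k,t}(u,y)$ vanishes for $|t|\le1/B_k$, and hence
for all $t$. This proves \eqref{unique}.

(3) Suppose that $s\colon\wU(\fg)\to\wU(\fg)\ptn\fg$ is continuous and
$ds(u)=u-\eps(u)1$. The coordinate projections in $\fg$ are
equicontinuous and converge pointwise to the identity. So
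$s(u)=\sum_is_i(u)\otimes e_i$, where the series converges. The
coordinate functionals are all dominated by $q$. Hence there are $p$ and
$C$ with $\|s_i(u)\|_{2q}\le C\|u\|_p$ for all $i$ and $u$.

Take $k$ with $|\la_k|>2p(x)$. In the Banach completion for
$\|\cdot\|_p$, the operator $\ad x-\la_k$ is invertible. So
$\|y_k\|_p=0$, and therefore $\|s_i(y_k)\|_{2q}=0$ for all $i$. Now
\eqref{unique} gives
$$
1=f_k(y_k)=f_k(ds(y_k))=\sum_if_k\bigl(s_i(y_k)e_i\bigr)=0.
$$
Thus $C_\bullet(\wU(\fg))$ does not split.
\end{proof}

\begin{exm}
Theorem~\ref{topol}(A) applies to all nilpotent Banach and Fr\'echet Lie
algebras. No grading is needed, and the terms of the lower central series
need not be closed or complemented. It also applies to the algebra
$z^2\CC[[z]]\,d/dz$ of formal vector fields.

Part~(B) applies to $\fb\otimes A$, where $\fb$ is finite-dimensional and
solvable and $A$ is a commutative Banach algebra. Take
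$\fn=[\fb,\fb]\otimes A$ and $\fv=\fv_0\otimes A$, where $\fv_0$ is a
complement of $[\fb,\fb]$ contained in a Cartan subalgebra.
\end{exm}

\begin{exm}
The matrix units $e_{ab}$ with rational indices $a<b$ span a locally
nilpotent Lie algebra that equals its commutator ideal. By
Theorem~\ref{count}, its envelope is a homological epimorphism.
\end{exm}

\begin{exm}\label{diag}
Let $\fg$ have the basis $h,e_1,e_2,\dots$ with $[h,e_n]=\la_ne_n$ and
$[e_i,e_j]=0$. By Theorem~\ref{count}(B), $\iota$ is a homological
epimorphism if and only if the sequence $(\la_n)$ is bounded. So
$\la_n=n$ gives a solvable algebra of derived length $2$ for which it is
not.
\end{exm}

As an application, we show that no identity weaker than nilpotency can
replace it in countable dimension.

\begin{co}\label{variety}
Let $\mathcal V$ be a variety of complex Lie algebras. Then $\iota$ is a
homological epimorphism for every $\fg\in\mathcal V$ of countable
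dimension if and only if all members of $\mathcal V$ are nilpotent.
\end{co}

\begin{proof}
Sufficiency follows from Theorem~\ref{count}. For necessity, we may
assume that $\mathcal V$ has a nonzero member. The algebra in
Example~\ref{diag} with $\la_n=n$ does not belong to $\mathcal V$. So
some multilinear identity of $\mathcal V$, of degree $m\ge2$, fails on
its basis elements. Exactly one of the arguments must then be some
$e_n$, and the others must be $h$.

Substitute $y$ for that argument and $x$ for the others. The identity
becomes $a(\ad x)^{m-1}y=0$ with $a\ne0$. By Zelmanov's theorem
\cite{Ze}, a Lie algebra in characteristic zero that satisfies such an
Engel identity is nilpotent.
\end{proof}

\section{Appendix. Proof of Theorem~\ref{powers}}

Formulas that rewrite powers of products in nilpotent groups go back to
Lazard; see \cite[\S5]{BG}. Formulas of this kind are also used in the
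Appendix of \cite{Ar20}. The lemma below is modelled on the generation of
a stratified group by its horizontal elements \cite[Lem.~1.40]{FS}. We
apply it to the homogeneous components of the logarithm of a word rather
than to its letters, which is why the number of letters plays no role.

Fix $n$ and $N$. Take the free Lie algebra on generators $Y_\al$, where
$\al\in\mathbb Z_+^n$ and $1\le|\al|\le N$, and give $Y_\al$ the
multidegree $\al$. Let $\ff$ be its quotient by the components of total
degree greater than $N$. This is a finite-dimensional nilpotent Lie
algebra. Put $F=\exp\ff$ and
$$
y(\la)=\exp\sum_\al\la^\al Y_\al\qquad(\la\in\CC^n).
$$
Let $Q_M$ be the set of products of at most $M$ factors $y(\la)^{\pm1}$
with $\max_k|\la_k|\le M$.

\begin{lm}\label{gen}
Every compact subset of $F$ is contained in some $Q_M$.
\end{lm}

\begin{proof}
Let $H=\bigcup_MQ_M$ be the subgroup generated by all the $y(\la)$. The
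abelianization of $F$ is the vector space with basis $(Y_\al)$, and the
image of $y(\la)$ in it is $(\la^\al)_\al$.

No nontrivial linear combination of the monomials $\la^\al$ is constant.
So the partial derivatives of the map $\la\mapsto(\la^\al)_\al$, taken at
all points, span the abelianization. Hence a sum of finitely many copies
of this map, in independent variables, is a submersion at some point. The
image of $H$ is therefore an open subgroup, that is, the whole
abelianization. Since $F$ is nilpotent, $H=F$.

The sets $Q_M$ are compact and symmetric, and
$Q_MQ_{M'}\subset Q_{M+M'}$. By Baire's theorem, some $Q_{M_0}$ has an
interior point. Then $Q_{2M_0}$ is a neighbourhood of the identity, and
$Q_M$ lies in the interior of $Q_{M+2M_0}$. So the interiors of the sets
$Q_M$ form an increasing cover of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers}]
Let $\fa$ have class at most $N$, and let
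$g(\la)=\exp\sum\la^\al X_\al$ with $X_\al\in\fa^{|\al|}$. Then
$Y_\al\mapsto X_\al$ defines a homomorphism $\ff\to\fa$. The
corresponding homomorphism of groups commutes with powers and sends
$y(\la)$ to $g(\la)$.

(A) Take $n=1$ and apply Lemma~\ref{gen} to the compact set
$\{y(1)^t:|t|\le T\}$.

(B) Take $N=N_n$. By the BCH formula, $g(\la)$ has the above form in
$\exp\fa_n$. For $\mu\in\CC^n$, let $\delta_\mu$ be the endomorphism of
$F$ that multiplies the component of multidegree $\al$ by $\mu^\al$.
Then $\delta_\mu y(\la)=y(\mu_1\la_1,\dots,\mu_n\la_n)$. Put
$$
k_t=y(1,\dots,1,0)^{-t}\,y(1,\dots,1)^t.
$$
This element is killed by $\delta_{(1,\dots,1,0)}$. So $\log k_t$ has
only components with $\al_n\ge1$.

For $0<\eta\le1$, let $\mu=(\eta,\dots,\eta,\eta^{-N})$. The automorphism
$\delta_\mu^{-1}$ multiplies each such component by
$$
\eta^{N\al_n-(\al_1+\dots+\al_{n-1})}\le1.
$$
Hence the elements $\delta_\mu^{-1}k_t$, for all $|t|\le2$ and all
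$\eta$, lie in one compact set. By Lemma~\ref{gen}, they lie in some
$Q_M$, where $M\ge1$ depends only on $n$ and $N_n$.

Now choose $\eta=2^{-n}M^{-2}$ and apply $\delta_\mu$. We obtain
$k_t=\prod_jy(\la^{(j)})^{\pm1}$ with
$$
\sum_j|\la^{(j)}_k|\le2^{-n}\quad(k<n),\qquad
\sum_j|\la^{(j)}_n|\le A_n:=M^2\eta^{-N}.
$$
Passing to $\exp\fa_n$, we get
$$
g(1,\dots,1)^t=g(1,\dots,1,0)^t\prod_jg(\la^{(j)})^{\pm1}.
$$
The curve $g(\la_1,\dots,\la_{n-1},0)$ is a word of the same kind for the
chain $\fa_1\subset\dots\subset\fa_{n-1}$, and it is trivial when $n=1$.
By induction on $n$, we arrive at a representation of $g(1,\dots,1)^t$ in
which
$$
\sum_j|\la_k^{(j)}|\le A_k+\sum_{l=k+1}^n2^{-l}
\qquad(k=1,\dots,n).
$$
Thus we can take $C_k=A_k+1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ar19}
O.~Yu. Aristov, \emph{Holomorphic functions of exponential type on
connected complex Lie groups}, J. Lie Theory \textbf{29} (2019);
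arXiv:1903.08080.

\bibitem{Ar20}
O.~Yu. Aristov, \emph{Arens-Michael envelopes of nilpotent Lie algebras,
holomorphic functions of exponential type, and homological epimorphisms},
Trans. Moscow Math. Soc. \textbf{81} (2020); arXiv:1810.13213.

\bibitem{Ar24}
O.~Yu. Aristov, \emph{The Arens--Michael envelope of a solvable Lie
algebra is a homological epimorphism}, arXiv:2404.19433.

\bibitem{Ar25}
O.~Yu. Aristov, \emph{Algebras of analytic functionals and homological
epimorphisms} (Russian), arXiv:2503.02474.

\bibitem{BB}
I.~Belti\c{t}\u{a}, D.~Belti\c{t}\u{a}, \emph{Faithful representations of
infinite-dimensional nilpotent Lie algebras}, Forum Math. \textbf{27}
(2015); arXiv:1108.5563.

\bibitem{BG}
E.~Breuillard, B.~Green, \emph{Approximate groups, I: the torsion-free
nilpotent case}, J. Inst. Math. Jussieu \textbf{10} (2011);
arXiv:0906.3598.

\bibitem{Di}
J.~Dixmier, \emph{Enveloping algebras}, North-Holland, Amsterdam, 1977.

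\bibitem{Do03}
A.~A. Dosiev, \emph{Homological dimensions of the algebra formed by
entire functions of elements of a nilpotent Lie algebra}, Funct. Anal.
Appl. \textbf{37} (2003), 61--64.

\bibitem{ESW}
C.~Esposito, P.~Stapor, S.~Waldmann, \emph{Convergence of the Gutt star
product}, J. Lie Theory \textbf{27} (2017); arXiv:1509.09160.

\bibitem{FS}
G.~B. Folland, E.~M. Stein, \emph{Hardy spaces on homogeneous groups},
Princeton Univ. Press, 1982.

\bibitem{Pi06a}
A.~Yu. Pirkovskii, \emph{Stably flat completions of universal enveloping
algebras}, Dissertationes Math. \textbf{441} (2006); arXiv:math/0311492.

\bibitem{Pi06b}
A.~Yu. Pirkovskii, \emph{Arens-Michael enveloping algebras and analytic
smash products}, Proc. Amer. Math. Soc. \textbf{134} (2006), 2621--2631.

\bibitem{T2}
J.~L. Taylor, \emph{A general framework for a multi-operator functional
calculus}, Adv. Math. \textbf{9} (1972), 183--252.

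\bibitem{Ze}
E.~I. Zelmanov, \emph{On Engel Lie algebras}, Siberian Math. J.
\textbf{29} (1988), 777--781.

\end{thebibliography}

\end{document}
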